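\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\hbeta}{\hat{\boldsymbol{\beta}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qs}{Q_{\rm sm}}
\newcommand{\Qp}{Q_{\rm pr}}
\newcommand{\PSEL}{\mathrm{PSEL}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\bf Exact and Minimax Risk Estimation for Empirical Bayes Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rule for ranking covariate-adjusted random effects can be tuned by minimizing an estimate of its risk that stays valid when the regression model is wrong. Henderson and Hartman (2025) gave such an estimate, as an infinite series, for a large-sample surrogate of rank squared-error loss with normal random effects and normal errors. We construct an exactly unbiased estimator for the rank loss itself. The errors may be non-normal and dependent, and the random effects may follow any of a broad class of distributions, including Student, gamma and finite normal mixture laws. In the normal model the estimator has a closed form. When integer ranks are reported, we prove that no unbiased risk estimator exists, and we find a rate-optimal substitute. With $K$ units, $p\ge2$ covariates and $n=K/p$, the minimax regret for choosing the regression coefficients is of order $n^{-1/2}$ if $\gamma=1$ and of order $(\log\log n/n)^{\gamma/2}(\log n)^{-3/2}$ if $\gamma<1$. The exponent $\gamma\in[1/2,1]$ is explicit, and for the usual shrinkage rules it falls below one when the standard errors are sufficiently unequal. No bound on the means or covariates is assumed.
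\end{abstract}

\section{Introduction}

League tables of hospitals and schools are usually built from noisy unit-level averages, after removing the part of each average that covariates explain. Since the averages differ in precision, it is standard to shrink them under a two-level model before ranking (Laird and Louis, 1989; Shen and Louis, 1998; Lin et al., 2006). The table then depends on the coefficients of a regression that is rarely correct. For estimation of the unit means, Jiang et al.\ (2011) and Xie et al.\ (2012) dealt with misspecification by minimizing an unbiased estimate of risk in the manner of Stein (1981).

Henderson and Hartman (2025), hereafter HH, carried this program to ranking. Their Theorem~1 gives an estimator of the risk of posterior expected population percentiles that is unbiased whatever the true regression function. The theorem has four restrictions. Its loss replaces the true ranks by their infinite-sample limits. Its random effects and errors are normal. Its estimator is an infinite series, which is truncated in use and then becomes biased. Finally, it does not cover the integer ranks that a league table reports. HH point to non-normal random effects as a direction for further work and describe the integer case as computationally difficult.

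We remove the first three restrictions in Theorems~\ref{t1} and~\ref{t2}. The fourth cannot be removed: the risk of integer ranks has no unbiased estimator, for any number of units and any standard errors. Theorems~\ref{t3} and~\ref{t4} determine what can be achieved instead. They give the minimax rates, including all logarithmic factors, for estimating this risk and for choosing the regression coefficients. Both rates are parametric up to an explicit level of heteroskedasticity and are polynomially slower beyond it.

Several of our tools come from other problems. Stein identities for non-normal noise were developed by Averkamp and Houdr\'e (2006) and Raphan and Simoncelli (2011), and Belomestny and Goldenshluger (2021) avoid zeros of a characteristic function by moving a contour. Ruling out unbiased estimators by analytic continuation follows Stefanski (1989). Mukherjee et al.\ (2015) and Chen et al.\ (2025) tune rules by nearly unbiased risk estimates. The latter paper is the closest to our Section~4. It uses a Fourier cutoff for threshold selection with a linear payoff and obtains rates that are parametric up to logarithms. Slower polynomial rates are known for linear functionals in deconvolution (Butucea and Comte, 2009; Pensky, 2017), with Pensky's upper and lower bounds agreeing up to logarithms. The ranking risk is instead a pairwise functional, and it must be controlled over all coefficient vectors. We do this with $U$-process methods (Nolan and Pollard, 1987; Cl\'emen\c{c}on et al., 2008). Our main lower bound hides a periodic signal along an unknown direction, a device borrowed from Bruna et al.\ (2021) and Song et al.\ (2021).

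Section~2 sets out the model and the losses. Section~3 treats unbiased estimation, Section~4 gives the minimax results, and Section~5 discusses what remains open. The proofs are in Appendices A--D.

\section{Model, Percentile Rules and Loss Functions}

\subsection{The Two-level Model}
For $K\ge2$ units we observe
\begin{equation}\label{model}
Y_k=\mu_k+v_k+e_k,\qquad k=1,\ldots,K,
\end{equation}
together with standard errors $\sigma_k>0$ and covariates $\bx_k\in\R^p$. The means $\mu_k$ are unknown and unrestricted. The random effects $v_k$ are independent draws from a known continuous distribution function $G$ with mean zero and variance $\tau^2$. The error vector $\mathbf e$ is independent of $\mathbf v$. In the \emph{normal model}, which is the setting of HH, $G=N(0,\tau^2)$ and the $e_k$ are independent $N(0,\sigma_k^2)$. An estimator is \emph{unbiased} if it is integrable and has the required expectation for every $\boldsymbol\mu\in\R^K$. We write $\phi_a$ for the $N(0,a)$ density and $\Phi$ for the standard normal distribution function.

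The targets are the percentiles $P_k=(K+1)^{-1}\sum_jI(v_k\ge v_j)$. Almost surely,
\begin{equation}\label{perc}
P_k-\frac12=\frac1{K+1}\sum_{j\ne k}\Delta_{kj},\qquad \Delta_{kj}=\frac12\sgn(v_k-v_j).
\end{equation}

\subsection{Smooth and Proper Percentiles}
The rules of interest are built from scores
\begin{equation}\label{score}
S_k(\bbeta)=c_k(Y_k-\bx_k^T\bbeta),\qquad c_k>0 .
\end{equation}
The \emph{smooth percentiles} are $\Phi(S_k)$. The \emph{proper percentiles} are $\mathrm{rank}(S_k)/(K+1)$, with ties broken by index. The slope $c_k=1$ ranks the residuals, and $c_k=B_k=\tau^2/(\tau^2+\sigma_k^2)$ ranks the best linear predictors. With
\[
c_k=V_k=\{B_k/(2\sigma_k^2+\tau^2)\}^{1/2}<1/\tau,
\]
the smooth percentiles are the posterior expected population percentiles (PEPP) of HH.

\subsection{Loss Functions}
The percentile squared-error loss of estimates $A_1,\ldots,A_K$ is $\PSEL=K^{-1}\sum_k(P_k-A_k)^2$. Since the $P_k$ are a permutation of $1/(K+1),\ldots,K/(K+1)$,
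\begin{equation}\label{psel}
\PSEL=q_K+\frac1K\sum_k\Big(A_k-\frac12\Big)^2-\frac2K\sum_k\Big(P_k-\frac12\Big)A_k,\qquad q_K=\frac{K-1}{12(K+1)}.
\end{equation}
We denote its expectation by $\Qs(\bbeta)$ for the smooth percentiles and by $\Qp(\bbeta)$ for the proper percentiles. The surrogate loss of HH, called PPSEL, replaces $P_k$ in the definition of PSEL by $\rho_k=G(v_k)$.

\section{Unbiased Estimation of the Ranking Risk}

\subsection{General Random Effects and Errors}
Here we allow any affine scores $\mathbf S=\mathbf M\mathbf Y+\mathbf d$, with $\mathbf M$ and $\mathbf d$ nonrandom. For $k\ne j$, put $W_{kj}=M_{kk}v_k+M_{kj}v_j$ and
\begin{equation}\label{U}
U_{kj}(s)=\frac1{2\pi}\int_{\R+i\eta}\frac{E(\Delta_{kj}e^{i\omega W_{kj}})}{i\omega\,E(e^{i\omega W_{kj}})}\,e^{i\omega s-\omega^2/2}\,d\omega ,
\end{equation}
where the height $\eta$ of the line of integration may depend on $(k,j)$. The risk estimator is
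\begin{equation}\label{Qhat}
\hat Q=q_K+\frac1K\sum_k\Big\{\Phi(S_k)-\frac12\Big\}^2-\frac2{K(K+1)}\sum_{k\ne j}U_{kj}(S_k).
\end{equation}

\begin{theorem}\label{t1}
Assume model \eqref{model} and $\tau^2(M_{kk}^2+M_{kj}^2)<1$ for all $k\ne j$. Let $G$ be
\begin{enumerate}
\item[(i)] infinitely divisible, or
\item[(ii)] a scale mixture of centered normal laws, or
\item[(iii)] a finite mixture of normal laws, or
\item[(iv)] a compactly supported law, possibly convolved with a normal law.
\end{enumerate}
In cases (iii) and (iv), assume also that $Ee^{t|e_k|}<\infty$ for all $t$ and $k$. Then there are heights $\eta$, depending only on $G$ and $\mathbf M$, for which \eqref{U} converges absolutely and $\hat Q$ is unbiased for the expected PSEL of $\Phi(S_1),\ldots,\Phi(S_K)$. In cases (i) and (ii) one may take $\eta=0$, and $\hat Q$ is then bounded.
\end{theorem}

The estimator does not involve the distribution of the errors. Cases (i) and (ii) include Student laws with finite variance, the Laplace and logistic laws, and centered gamma laws.

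The condition on $\mathbf M$ always holds for the PEPP, because $\tau V_k<1$. It also holds when $\bbeta$ is replaced by its generalized least squares estimate based on $\boldsymbol\Sigma=\mathrm{diag}(\tau^2+\sigma_k^2)$. Indeed, in that case
\[
\tau^2\sum_lM_{kl}^2\le(\mathbf M\boldsymbol\Sigma\mathbf M^T)_{kk}
=V_k^2\{\tau^2+\sigma_k^2-\bx_k^T(\mathbf X^T\boldsymbol\Sigma^{-1}\mathbf X)^{-1}\bx_k\}\le\frac{\tau^2}{2\sigma_k^2+\tau^2}<1,
\]
where the design matrix $\mathbf X$ has full rank. Thus $\hat Q$ can account exactly for this estimation of $\bbeta$.

For diagonal $\mathbf M$, the proof shows that $U_{kj}(S_k)$ is unbiased for $E\{\Delta_{kj}\Phi(S_k)\}=E\{(\rho_k-\frac12)\Phi(S_k)\}$. Replacing $q_K$ by $1/12$ and $K+1$ by $K-1$ in \eqref{Qhat} therefore gives an unbiased estimator of the expected PPSEL. In the normal model this is the quantity estimated in Theorem~1 of HH.

Some condition on $G$ is needed, even for a smooth density and normal errors.

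\begin{prop}\label{p1}
Let $G$ have density $f(x)=\frac3{2\pi}(\sin x/x)^4$, and let the errors be independent $N(0,\sigma_k^2)$. For any scores of the form \eqref{score}, $\Qs(\bbeta)$ has no unbiased estimator.
\end{prop}

\subsection{The Normal Model}
For $r^2\le a$ define
\begin{equation}\label{Lam}
\Lambda(s;a,r)=\frac1{\sqrt{2\pi}}\int_0^r\phi_{a-t^2}(s)\,dt .
\end{equation}
This is Owen's (1956) function $T(s/\sqrt a,\ r/\sqrt{a-r^2})$, and $|\Lambda|\le1/4$.

\begin{theorem}\label{t2}
Assume the normal model.
\begin{enumerate}
\item[(a)] Let $r_{kj}=\tau(M_{kk}-M_{kj})/\sqrt2$, and suppose only that $|r_{kj}|\le1$ for all $k\ne j$. Then \eqref{Qhat} with $U_{kj}(s)=\Lambda(s;1,r_{kj})$ is unbiased for the expected PSEL of $\Phi(S_1),\ldots,\Phi(S_K)$. Up to null sets it is the only unbiased estimator.
\item[(b)] For the scores \eqref{score}, $\Qs(\bbeta)$ has an unbiased estimator if and only if $\max_k\tau c_k\le\sqrt2$.
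\item[(c)] For the scores \eqref{score}, $\Qp(\bbeta)$ never has an unbiased estimator.
\end{enumerate}
\end{theorem}

For the scores \eqref{score}, part (a) reads
\begin{equation}\label{closed}
\hat Q(\bbeta)=q_K+\frac14-\frac1K\sum_k\Big\{\Phi(S_k)\Phi(-S_k)+\frac{2(K-1)}{K+1}\,\Lambda\Big(S_k;1,\frac{\tau c_k}{\sqrt2}\Big)\Big\}.
\end{equation}
No series has to be truncated, and the bias that this avoids can be large. Suppose that $\mu_k=\bx_k^T\bbeta$ and all $\sigma_k\to0$. The expected PPSEL of the PEPP then tends to zero, while the mean of the order-one estimator of HH tends to $1/6-1/(\pi\sqrt2)\approx-0.058$. For comparison, reporting $1/2$ for every unit has expected PPSEL $1/12\approx0.083$.

\section{Minimax Risk Estimation and Tuning}

This section assumes the normal model. Fix $\tau$, any nonempty set $\mathcal S\subset(0,\infty)$ of possible standard errors, and any slope function $c:\mathcal S\to(0,\infty)$, and let $c_k=c(\sigma_k)$. The suprema in the theorems below run over all $\sigma_k\in\mathcal S$, $\bx_k\in\R^p$ and $\mu_k\in\R$. The infima run over all statistics, which may use the $\sigma_k$ and $\bx_k$. Constants in $\lesssim$, $\gtrsim$ and $\asymp$, and the meaning of ``large'', depend only on $(\tau,\mathcal S,c)$.

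\subsection{Estimating the Risk of Proper Percentiles}
Put $a(\sigma)=c(\sigma)^2(\tau^2+\sigma^2)$ and $r(\sigma)=\tau c(\sigma)/\sqrt2$, and write $a_k=a(\sigma_k)$ and $r_k=r(\sigma_k)$. Thus $a_k$ is the variance of $S_k$, and $r_k^2<a_k/2$. Define
\begin{equation}\label{gamma}
\gamma=\min\Big\{1,\ \inf_{\sigma,\sigma'\in\mathcal S}\frac{a(\sigma)+a(\sigma')-r(\sigma)^2}{a(\sigma)}\Big\},\qquad
\delta(x)=\begin{cases}x^{-1/2},&\gamma=1,\\ x^{-\gamma/2}(\log x)^{-3/2},&\gamma<1.\end{cases}
\end{equation}
Note that $\gamma\ge1/2$. With $\kappa(\omega,r)=(2\pi)^{-1/2}\int_0^re^{t^2\omega^2/2}dt$ and a cutoff $L\ge1$, our estimator is
\begin{equation}\label{Qtilde}
\tilde Q_L(\bbeta)=\frac16-\frac2{\pi K^2}\sum_{k\ne j}\int_0^{\sqrt{L/a_k}}\kappa(\omega,r_k)\cos\{\omega(S_k-S_j)\}\,d\omega .
\end{equation}

\begin{theorem}\label{t3}
For every fixed $\bbeta$ and all large $K$,
\[
\inf_{\hat T}\ \sup\ E|\hat T-\Qp(\bbeta)|\asymp\delta(K).
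\]
The rate is attained by $\tilde Q_L(\bbeta)$ with $L=\log K$.
\end{theorem}

For residuals, and for any slopes with equal standard errors, $\gamma=1$. For the PEPP slopes and $\mathcal S=[\sigma_-,\sigma_+]$,
\[
\gamma=\min\Big\{1,\ 1-\frac{\tau^2}{2(\tau^2+\sigma_-^2)}+\frac{\tau^2+2\sigma_-^2}{\tau^2+2\sigma_+^2}\Big\}.
\]
For best linear predictors the last fraction becomes $(\tau^2+\sigma_-^2)/(\tau^2+\sigma_+^2)$. For both rules, unrestricted standard errors give $\gamma=1/2$. The slow regime also occurs for realistic ranges. One simulation design of HH has $\tau^2=1$ and $\sigma_k^2$ between $0.1$ and $5$, for which the PEPP slopes give $\gamma=36/55$.

\subsection{Choosing the Regression Coefficients}
By a minimizer of a criterion we mean any measurable $\hbeta$ that comes within $1/K$ of its infimum over $\R^p$.

\begin{theorem}\label{t4}
Let $n=K/p$ be large.
\begin{enumerate}
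\item[(a)] Suppose that $\tau c(\sigma)\le\sqrt2$ on $\mathcal S$, as holds for the PEPP. Then
\[
\inf_{\hbeta}\ \sup\ E\Big\{\Qs(\hbeta)-\inf_{\bbeta}\Qs(\bbeta)\Big\}\asymp n^{-1/2},
\]
and the rate is attained by minimizing \eqref{closed}.
\item[(b)] For any slope function,
\[
\inf_{\hbeta}\ \sup\ E\Big\{\Qp(\hbeta)-\inf_{\bbeta}\Qp(\bbeta)\Big\}\asymp
\begin{cases}n^{-1/2},&\gamma=1,\\[4pt]
\Big(\dfrac{\log\log n}{n}\Big)^{\gamma/2}(\log n)^{-3/2},&\gamma<1,\ p\ge2.\end{cases}
\]
The rates are attained by minimizing \eqref{Qtilde}, with $L=\log n$ if $\gamma=1$ and $L=\log(n/\log\log n)$ if $\gamma<1$.
\end{enumerate}
For these minimizers the upper bounds hold for all $p\ge1$. They also hold for the excess realized loss $E\{\PSEL(\hbeta)-\inf_{\bbeta}\PSEL(\bbeta)\}$ of the corresponding percentiles.
\end{theorem}

By the last statement, no other way of estimating $\bbeta$, maximum likelihood included, can improve on these minimizers by more than a constant times the stated rate, however badly the regression is misspecified.

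\section{Discussion}

Smooth percentiles admit exact risk estimation well beyond the normal model, and in the normal model the PEPP can always be tuned at the parametric rate. Converting the same scores to integer ranks makes the problem statistically harder. When $\gamma<1$, the comparison of a precise unit with a heavily shrunken one depends on features of the means that are too fine for the data to resolve.

Like Theorem~1 of HH, our results take $\tau$ as known. This is unavoidable when the means are unrestricted. The data have the same law when $\tau=\tau_1$ and $\boldsymbol\mu=0$ as when $\tau=\tau_0<\tau_1$ and the $\mu_k$ are drawn from $N(0,\tau_1^2-\tau_0^2)$, but the ranking risks differ.

Three questions are left open. For $p=1$ and $\gamma<1$, our lower bound on the regret is $\delta(K)$, which differs from the upper bound by the factor $(\log\log K)^{\gamma/2}$. Theorem~\ref{t1} keeps the probit form of the rule, so it does not cover posterior expected percentiles recomputed under a non-normal prior. Finally, both criteria are nonconvex, and we have not studied the cost of minimizing them or their numerical performance.

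\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt
Averkamp, R. and Houdr\'e, C. (2006). Stein estimation for infinitely divisible laws. \emph{ESAIM Probab. Stat.} 10.

Belomestny, D. and Goldenshluger, A. (2021). Density deconvolution under general assumptions on the distribution of measurement errors. \emph{Ann. Statist.} 49.

Bruna, J., Regev, O., Song, M. J. and Tang, Y. (2021). Continuous LWE. \emph{Proc. STOC}.

Butucea, C. and Comte, F. (2009). Adaptive estimation of linear functionals in the convolution model and applications. \emph{Bernoulli} 15.

Chen, J., Lei, L., Sudijono, T., Sun, L. and Xie, T. (2025). Compound selection decisions: an almost SURE approach. arXiv:2511.11862.

Cl\'emen\c{c}on, S., Lugosi, G. and Vayatis, N. (2008). Ranking and empirical minimization of $U$-statistics. \emph{Ann. Statist.} 36.

de la Pe\~na, V. H. and Gin\'e, E. (1999). \emph{Decoupling}. Springer.

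Henderson, N. C. and Hartman, N. (2025). Targeted parameter estimation for robust empirical Bayes ranking. arXiv:2511.16530.

Jiang, J., Nguyen, T. and Rao, J. S. (2011). Best predictive small area estimation. \emph{J. Amer. Statist. Assoc.} 106.

Laird, N. M. and Louis, T. A. (1989). Empirical Bayes ranking methods. \emph{J. Educ. Statist.} 14.

Lin, R., Louis, T. A., Paddock, S. M. and Ridgeway, G. (2006). Loss function based ranking in two-stage, hierarchical models. \emph{Bayesian Anal.} 1.

Mukherjee, G., Brown, L. D. and Rusmevichientong, P. (2015). Efficient empirical Bayes prediction under check loss using asymptotic risk estimates. arXiv:1511.00028.

Nolan, D. and Pollard, D. (1987). $U$-processes: rates of convergence. \emph{Ann. Statist.} 15.

Owen, D. B. (1956). Tables for computing bivariate normal probabilities. \emph{Ann. Math. Statist.} 27.

Pensky, M. (2017). Minimax theory of estimation of linear functionals of the deconvolution density with or without sparsity. \emph{Ann. Statist.} 45.

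Plackett, R. L. (1954). A reduction formula for normal multivariate integrals. \emph{Biometrika} 41.

Raphan, M. and Simoncelli, E. P. (2011). Least squares estimation without priors or supervision. \emph{Neural Comput.} 23.

Shen, W. and Louis, T. A. (1998). Triple-goal estimates in two-stage hierarchical models. \emph{J. R. Stat. Soc. B} 60.

Song, M. J., Zadik, I. and Bruna, J. (2021). On the cryptographic hardness of learning single periodic neurons. arXiv:2106.10744.

Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. \emph{Comm. Statist. Theory Methods} 18.

Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} 9.

Titchmarsh, E. C. (1939). \emph{The Theory of Functions}, 2nd ed. Oxford University Press.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

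Xie, X., Kou, S. C. and Brown, L. D. (2012). SURE estimates for a heteroscedastic hierarchical model. \emph{J. Amer. Statist. Assoc.} 107.
\par\endgroup

\appendix

\section{Proofs of Theorem 1 and Proposition 1: Unbiasedness}

Fix $k\ne j$, and write $W=W_{kj}$, $\Delta=\Delta_{kj}$, $U=U_{kj}$ and $\chi(\omega)=Ee^{i\omega W}$. By hypothesis, $w=\mathrm{Var}(W)<1$.

\begin{lemma}\label{line}
In each of cases (i)--(iv) there are $\eta\in\R$ and $C>0$ such that $|\chi(u+i\eta)|\ge C^{-1}e^{-wu^2/2}$ for all real $u$. In cases (i) and (ii) one may take $\eta=0$.
\end{lemma}

\begin{proof}
We may assume $w>0$. In case (i), let $t^2$ be the Gaussian variance and $\nu$ the L\'evy measure of $G$, so that $\tau^2=t^2+\int x^2\nu(dx)$. Then
\[
\log|Ee^{iuv_k}|=-t^2u^2/2-\int(1-\cos ux)\,\nu(dx)\ge-\tau^2u^2/2 .
\]
In case (ii) the same bound is Jensen's inequality for the random variance. Multiplying the bounds for the two summands of $W$ proves the claim.

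In case (iii), $W$ is a finite mixture of distinct laws $N(\alpha_l,t_l^2)$ with weights $p_l>0$. The $l$th term of $\chi(u+i\eta)$ has modulus $p_l\exp\{-\alpha_l\eta-t_l^2(u^2-\eta^2)/2\}$. The components with the least variance $t_*^2\le w$ have distinct means. Hence, for all large $\eta$, one of their terms has at least twice the total modulus of the others, for every $u$. Choose such an $\eta$ for which the line misses the countably many zeros of $\chi$. The components with larger variance are negligible as $|u|\to\infty$. So $e^{t_*^2u^2/2}|\chi(u+i\eta)|$ is bounded away from zero.

In case (iv), $\chi(\omega)=e^{-t^2\omega^2/2}\chi_0(\omega)$, where $\chi_0$ is the characteristic function of a bounded variable. If that variable is degenerate we are in case (i), so assume $t^2<w$. The function $\chi_0$ is entire of order at most one. Its zeros $\omega_l$ therefore satisfy $\sum|\omega_l|^{-2}<\infty$, and $|\chi_0(\omega)|\ge\exp(-|\omega|^{3/2})$ for all large $\omega$ outside the discs $|\omega-\omega_l|\le|\omega_l|^{-2}$ (the minimum modulus theorem; Titchmarsh, 1939, Section 8.7). Since the radii have a finite sum, some horizontal line misses all the discs. The claim holds on that line.
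\end{proof}

\noindent\textbf{Proof of Theorem \ref{t1}.}
Take $\eta$ from Lemma~\ref{line}. Because $E\Delta=0$,
\[
\frac{E(\Delta e^{i\omega W})}{i\omega}=E\Big(\Delta\int_0^We^{i\omega t}dt\Big),
\]
and on $\R+i\eta$ this is bounded by $E(|W|e^{|\eta W|})<\infty$. Since $w<1$, the integral \eqref{U} converges absolutely, and $|U(s)|\le Ce^{-\eta s}$. It is real, by the symmetry $\omega\mapsto-\bar\omega$. The inversion formula $\phi_1(x)=(2\pi)^{-1}\int e^{i\omega x-\omega^2/2}d\omega$ holds along every horizontal line. By Fubini's theorem, for every real $x$,
\begin{align*}
EU(x+W)&=\frac1{2\pi}\int_{\R+i\eta}E\Big(\Delta\int_0^We^{i\omega t}dt\Big)e^{i\omega x-\omega^2/2}d\omega\\
&=E\Big(\Delta\int_0^W\phi_1(x+t)\,dt\Big)=E\{\Delta\Phi(x+W)\}.
\end{align*}
The variable $S_k-W$ is independent of $(v_k,v_j)$, and $U(S_k)$ is integrable under our assumptions. Conditioning on $S_k-W$ gives $EU_{kj}(S_k)=E\{\Delta_{kj}\Phi(S_k)\}$. The theorem now follows from \eqref{perc} and \eqref{psel}. \qed

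\medskip
\noindent\textbf{Proof of Proposition \ref{p1}.}
Suppose that an unbiased estimator exists. Fix $\mu_2,\ldots,\mu_K$ and integrate out $Y_2,\ldots,Y_K$. After removing constants and the observable term in \eqref{psel}, and shifting by $\bx_1^T\bbeta$, we obtain a function $T$ such that
\[
\int T(x)f_Y(x-\mu)\,dx=h(\mu):=E\big[\{G(v_1)-\tfrac12\}\,\Phi\{c_1(\mu+v_1+e_1)\}\big]\qquad(\mu\in\R),
\]
where $f_Y=f*\phi_{\sigma_1^2}$. The density $f_Y$ is entire, with $f_Y(x)\ge C^{-1}(1+x^2)^{-2}$ and $|f_Y(x+iy)|\le Ce^{4|y|}(1+x^2)^{-2}$. Hence $\int|T(x)|(1+x^2)^{-2}dx<\infty$, and $h$ is entire with $|h(x+iy)|\le C'(1+x^2)^2e^{4|y|}$. By the Paley--Wiener--Schwartz theorem, the Fourier transform of $h$ is supported in $[-4,4]$.

Now $h'$ is a reflection of the convolution of $(G-\frac12)f$ with a normal density. The integrable function $(G-\frac12)f$ therefore also has its Fourier transform supported in $[-4,4]$, so its entire extension is $O(e^{4y})$ at $iy$ as $y\to\infty$. But $f(iy)=\frac3{2\pi}(\sinh y/y)^4$ and $|G(iy)-\frac12|=\int_0^yf(it)\,dt$. Their product is of order $e^{8y}y^{-8}$, a contradiction. \qed

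\section{Proof of Theorem 2: The Normal Model}

\begin{lemma}\label{orth}
Let $\xi\sim N(0,1)$ and $X\sim N(s,a)$ be jointly normal with covariance $r$. Then $E\{\frac12\sgn(\xi)I(X>0)\}=\Lambda(s;a,r)$. Moreover, $E\Lambda(s+Z;a,r)=\Lambda(s;a+a',r)$ for $Z\sim N(0,a')$, and for $r\ge0$,
\begin{equation}\label{four}
\Lambda(s;a,r)=\frac1{2\pi}\int\kappa(\omega,r)\,e^{-a\omega^2/2+i\omega s}\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
The expectation is $\Pr(\xi>0,X>0)-\frac12\Pr(X>0)$, which vanishes at $r=0$. By Plackett's (1954) identity, its derivative in $r$ is the joint density at the origin, $\phi_1(0)\phi_{a-r^2}(s)$. The case $r^2=a$ follows by continuity. The other two claims follow from \eqref{Lam} by convolving, or by Fourier inverting, each normal density.
\end{proof}

\noindent\textbf{Part (a).}
Use the notation of Appendix A, now without any restriction on $w$. Let $Z\sim N(0,1)$ be independent of $\mathbf v$, and put $\xi=(v_k-v_j)/(\sqrt2\tau)$. Then $\mathrm{Cov}(\xi,W-Z)=r_{kj}$, so Lemma~\ref{orth} gives
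\[
E\{\Delta\Phi(x+W)\}=E\{\Delta I(x+W-Z>0)\}=\Lambda(x;1+w,r_{kj}).
\]
If $|r_{kj}|\le1$, this equals $E\Lambda(x+W;1,r_{kj})$. Unbiasedness follows as in Theorem~\ref{t1}. Uniqueness follows from completeness of the normal location family.

\medskip
\noindent\textbf{Parts (b) and (c).}
The scores are independent $N(m_k,a_k)$, where $m_k=c_k(\mu_k-\bx_k^T\bbeta)$ ranges freely over $\R$. By the last display,
\begin{equation}\label{Qs}
\Qs=q_K+\frac14-\frac1K\sum_k\Big[E\{\Phi(S_k)\Phi(-S_k)\}+\frac{2(K-1)}{K+1}\Lambda(m_k;1+a_k,r_k)\Big].
\end{equation}
For proper percentiles, let $I_{kj}$ indicate that unit $k$ is placed above unit $j$. Then \eqref{psel} becomes
\begin{equation}\label{Lp}
\PSEL=2q_K-\frac2{K(K+1)}\sum_{k\ne j}\Big(P_k-\frac12\Big)I_{kj}.
\end{equation}
The covariance of $(v_k-v_l)/(\sqrt2\tau)$ with $S_k-S_j$ is $r_k$ if $l\notin\{k,j\}$ and $r_k+r_j$ if $l=j$. By \eqref{perc} and Lemma~\ref{orth},
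\begin{multline}\label{Qp}
\Qp=2q_K-\frac2{K(K+1)^2}\sum_{k\ne j}\big\{(K-2)\Lambda(m_k-m_j;a_k+a_j,r_k)\\
+\Lambda(m_k-m_j;a_k+a_j,r_k+r_j)\big\}.
\end{multline}
Each $\Lambda(s;a,r)$ in \eqref{Qs} and \eqref{Qp} has $0<r<\sqrt a$. It is therefore entire in $s$ and positive on the imaginary axis, and for each $t\in(0,r)$,
\begin{equation}\label{grow}
\Lambda(iy;a,r)\ge C_t^{-1}\exp[y^2/\{2(a-t^2)\}].
\end{equation}

On the other hand, suppose $T(\mathbf S)$ is integrable for all $\mathbf m$. Its mean is
\[
h(\mathbf m)=E_{\mathbf 0}\Big[T(\mathbf S)\exp\sum_k\Big(\frac{m_kS_k}{a_k}-\frac{m_k^2}{2a_k}\Big)\Big],
\]
which is entire and satisfies
\begin{equation}\label{cap}
|h(i\mathbf y)|\le E_{\mathbf 0}|T|\ \exp\sum_k\frac{y_k^2}{2a_k}.
\end{equation}

Sufficiency in (b) is part (a). For necessity, suppose that $r_1>1$ and that $\Qs$ has an unbiased estimator. Then so does $h(\mathbf m)=\sum_k\Lambda(m_k;1+a_k,r_k)$. Take $\mathbf y=(y,0,\ldots,0)$ and $t\in(1,r_1)$. As $y\to\infty$, \eqref{grow} contradicts \eqref{cap}.

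For (c), let $h$ be the sum in \eqref{Qp} and take $\mathbf y=y(a_1,-a_2,0,\ldots,0)$. Put $a=a_1+a_2$. The bound \eqref{cap} is $O(e^{ay^2/2})$. All terms of $h(i\mathbf y)$ are nonnegative, and one is $\Lambda(iay;a,r_1+r_2)$. By \eqref{grow}, this term grows at least like $\exp[a^2y^2/\{2(a-t^2)\}]$ for some $t>0$, a contradiction. \qed

\section{Proofs of Theorems 3 and 4: Upper Bounds}

Since $0\le\Lambda\le1/4$ in \eqref{Qp}, we have, uniformly in all parameters,
\begin{equation}\label{Psi}
\Qp(\bbeta)=\frac16-2\Psi(\bbeta)+O(K^{-1}),\qquad \Psi(\bbeta)=\frac1{K^2}\sum_{k\ne j}\Lambda(m_k-m_j;a_k+a_j,r_k).
\end{equation}
With $x=r^2\omega^2/2$ we can write $\kappa(\omega,r)=(2\pi)^{-1/2}re^{x}\int_0^1e^{-x(1-u^2)}du$. As $1-u\le1-u^2\le2(1-u)$, and the integral is asymptotic to $1/(2x)$,
\begin{equation}\label{kap}
\kappa(\omega,r)\asymp\frac{re^{r^2\omega^2/2}}{1+r^2\omega^2},\qquad
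\kappa(\omega,r)\sim\frac{e^{r^2\omega^2/2}}{\sqrt{2\pi}\,r\omega^2}\quad\text{as }r|\omega|\to\infty .
\end{equation}

For $D>0$ and $J\ge1$, call a function $g$ \emph{$(D,J)$-regular} if, for some $\lambda>0$ and all $s,s'$,
\[
|g(s)|\le D,\qquad|g(s)-g(s')|\le DJ|\lambda(s-s')|^{1/2},\qquad|\lambda s\,g(s)|\le DJ .
\]

\begin{lemma}\label{reg}
For $r>0$, $\alpha\ge0$ and $1\le L\le\infty$, let $F(\omega)=\kappa(\omega,r)e^{-\alpha\omega^2/2}$ and
\[
g_{r,\alpha,L}(s)=\frac1{2\pi}\int_{|\omega|\le\sqrt L}F(\omega)e^{i\omega s}d\omega .
\]
\begin{enumerate}
\item[(a)] If $r^2\le\alpha$, then $F(\omega)\le Cr/(1+r^2\omega^2)$, and $g_{r,\alpha,L}$ is $(C,1)$-regular for an absolute constant $C$. This includes $g_{r,\alpha,\infty}=\Lambda(\cdot\,;\alpha,r)$.
\item[(b)] If $0<\theta\le1/2$, $r^2\le\min(\alpha+\theta,1/2)$ and $L<\infty$, then $F(\omega)\le C_\theta e^{\theta\omega^2/2}/(1+\omega^2)$, and $g_{r,\alpha,L}$ is $(C_\theta L^{-3/2}e^{\theta L/2},L^{3/2})$-regular.
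\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $F$ follow from \eqref{kap}. In (b), if $r^2<\theta$, first use $F(\omega)\le\kappa(\omega,\sqrt\theta)$. Let $F_L(\omega)=F(\omega)I(|\omega|\le\sqrt L)$ and $g=g_{r,\alpha,L}$. Then
\[
|g(s)|\le\int F_L,\qquad\frac{|g(s)-g(s')|}{|s-s'|^{1/2}}\le\int|\omega|^{1/2}F_L,\qquad|s\,g(s)|\le\mathrm{TV}(F_L),
\]
where TV denotes total variation. The function $F_L$ is $(2\pi)^{-1/2}$ times the integral over $t\in[0,r]$ of $e^{(t^2-\alpha)\omega^2/2}I(|\omega|\le\sqrt L)$. Each of these has variation at most four times its supremum. In (a) the three right sides are therefore $O(1)$, $O(r^{-1/2})$ and $O(r)$, and we take $\lambda=1/r$. In (b) they are at most $C_\theta e^{\theta L/2}$ times $L^{-3/2}$, $L^{-5/4}$ and $1$, and we take $\lambda=1$.
\end{proof}

\begin{lemma}\label{max}
Let $\zeta_1,\ldots,\zeta_K$ be independent. For $k\ne j$ let $h_{kj}(\bbeta)=g_{kj}(\ell_{kj}(\bbeta))$, where $g_{kj}$ and the affine function $\ell_{kj}:\R^p\to\R$ may depend on $(\zeta_k,\zeta_j)$. Suppose either that all $g_{kj}$ are $(D,J)$-regular, or that all are monotone and bounded by $D$, in which case put $J=1$. Let $\bar h_{kj}=h_{kj}-E(h_{kj}|\zeta_k)-E(h_{kj}|\zeta_j)+Eh_{kj}$ and $n=K/p$. Then, for an absolute constant $C$,
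\[
E\sup_{\bbeta}\Big|\frac1{K^2}\sum_{k\ne j}(h_{kj}-Eh_{kj})\Big|\le CD\sqrt{\frac{\log(eJ)}n},\qquad
E\sup_{\bbeta}\Big|\frac1{K^2}\sum_{k\ne j}\bar h_{kj}\Big|\le CD\,\frac{\log(eJ)}n .
\]
At a single $\bbeta$ the bounds are $CD/\sqrt K$ and $CD/K$.
\end{lemma}

\begin{proof}
We first claim that, for any finite list of such functions $h_i=g_i\circ\ell_i$ and any $0<\epsilon\le1$, the set of vectors $(h_i(\bbeta))_i$ can be covered by $(CJ/\epsilon)^{Cp}$ balls of radius $\epsilon D$ in the root-mean-square norm.

In the monotone case each set $\{\bbeta:h_i(\bbeta)>t\}$ is a half-space, empty, or $\R^p$. The subgraphs therefore have VC dimension $O(p)$, and the claim is the covering bound for VC-subgraph classes (van der Vaart and Wellner, 1996, Theorem 2.6.7). In the regular case, absorb each $\lambda$ into $\ell_i$ and clip $\ell_i$ to $[-8J/\epsilon,8J/\epsilon]$. This changes $h_i$ by at most $\epsilon D/4$. By the monotone case, the clipped vectors have a cover of radius $\{\epsilon/(2J)\}^2$ and size $(CJ/\epsilon)^{Cp}$. By the H\"older condition and Jensen's inequality, the $g_i$ map it to a cover of radius $\epsilon D/2$. This proves the claim.

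For the first inequality, group the pairs $(k,j)$ by $k+j \bmod K$ and by the sign of $k-j$. This gives at most $2K$ groups, each consisting of at most $K/2$ disjoint pairs, so the terms within a group are independent. Symmetrization and Dudley's entropy bound show that each group's centered sum has expected supremum at most $CD\{Kp\log(eJ)\}^{1/2}$.

For the second, take an independent copy $\zeta'$. Then $\bar h_{kj}$ is the conditional mean, given $\zeta$, of
\[
h_{kj}(\zeta_k,\zeta_j)-h_{kj}(\zeta_k,\zeta_j')-h_{kj}(\zeta_k',\zeta_j)+h_{kj}(\zeta_k',\zeta_j').
\]
Swapping $\zeta_k$ with $\zeta_k'$ changes the sign of every such term involving $k$. By Jensen's inequality it suffices to bound four processes of the form $\sum\varepsilon_k\varepsilon_jh_{kj}(\bbeta)$, with independent random signs $\varepsilon_k$, conditionally on $(\zeta,\zeta')$. The entropy bound for a Rademacher chaos of order two involves the integral of the log covering number (de la Pe\~na and Gin\'e, 1999, Corollary 5.1.8). It gives
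\[
CKD\Big\{1+\int_0^1p\log(CJ/\epsilon)\,d\epsilon\Big\}\le C'KDp\log(eJ).
\]
At a single $\bbeta$ the same arguments apply with covering number one.
\end{proof}

\noindent\textbf{Proper percentiles.}
Fix $k\ne j$, and put $r=r_k/\sqrt{a_k}$ and $\alpha=a_j/a_k$. By \eqref{gamma}, $r^2\le\min(\alpha+1-\gamma,1/2)$. A change of variables shows that $\tilde Q_L=\frac16-2K^{-2}\sum_{k\ne j}h_{kj}$, where
\begin{align*}
h_{kj}&=g_{r,0,L}\Big(\frac{S_k-S_j}{\sqrt{a_k}}\Big),&
E(h_{kj}|Y_k)&=g_{r,\alpha,L}\Big(\frac{S_k-m_j}{\sqrt{a_k}}\Big),\\
E(h_{kj}|Y_j)&=g_{r,1,L}\Big(\frac{m_k-S_j}{\sqrt{a_k}}\Big),&
Eh_{kj}&=g_{r,1+\alpha,L}\Big(\frac{m_k-m_j}{\sqrt{a_k}}\Big).
\end{align*}
The $(k,j)$ term of $\Psi$ is the last expression with $L=\infty$. Apply Lemma~\ref{reg}(a) if $\gamma=1$, and Lemma~\ref{reg}(b) with $\theta=1-\gamma$ otherwise. The bias of $h_{kj}$ is then at most
\[
\int_{\sqrt L}^\infty\kappa(\omega,r)e^{-(1+\alpha)\omega^2/2}d\omega\lesssim\delta(e^L).
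\]
Also, $g_{r,\alpha,L}$ is $(Ce^{L/2}\delta(e^L),J)$-regular, where $J=1$ if $\gamma=1$ and $J=L^{3/2}$ otherwise. By the same lemma, $g_{r,1,L}$ is $(C,1)$-regular and $g_{r,0,L}$ is $(CL^{-3/2}e^{L/4},L^{3/2})$-regular.

Write $h_{kj}-Eh_{kj}$ as the sum of $\bar h_{kj}$ and the two centered conditional means, and apply Lemma~\ref{max} to each part. With \eqref{Psi} this gives
\begin{align}
E|\tilde Q_L(\bbeta)-\Qp(\bbeta)|&\lesssim\delta(e^L)\Big(1+\sqrt{e^L/K}\Big)+K^{-1/2}+e^{L/4}/K,\label{pt}\\
E\sup_{\bbeta}|\tilde Q_L-\Qp|&\lesssim\delta(e^L)\Big(1+\sqrt{e^L\log(eJ)/n}\Big)+n^{-1/2}+e^{L/4}/n.\label{unif}
\end{align}
For the values of $L$ in Theorems~\ref{t3} and~\ref{t4} respectively, each right side is $O(\delta(e^L))$, which is the stated rate. A minimizer of $\tilde Q_L$ has regret at most $2\sup|\tilde Q_L-\Qp|+1/K$. This proves the upper bounds in Theorems~\ref{t3} and~\ref{t4}(b).

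\medskip
\noindent\textbf{Smooth percentiles.}
The summands in \eqref{closed} are $(C,1)$-regular functions of $S_k$, by Lemma~\ref{reg}(a). Lemma~\ref{max}, with $h_{kj}$ not depending on $j$, gives $E\sup|\hat Q-\Qs|\lesssim n^{-1/2}$. This proves the upper bound in Theorem~\ref{t4}(a).

\medskip
\noindent\textbf{Realized loss.}
Given $v_k$, the variable $(K+1)P_k-1$ is Binomial$(K-1,\rho_k)$, so $E|P_k-\rho_k|\lesssim K^{-1/2}$. Replacing $P_k$ by $\rho_k$ on the right of \eqref{psel} or \eqref{Lp} changes it by at most $2K^{-1}\sum_k|P_k-\rho_k|$, for all $\bbeta$. The resulting terms $(\rho_k-\frac12)\Phi(S_k)$ and $(\rho_k-\frac12)I_{kj}$ fall under the monotone case of Lemma~\ref{max}, and $\Phi(S_k)\Phi(-S_k)$ falls under the regular case. Hence $E\sup_{\bbeta}|\PSEL-E\,\PSEL|\lesssim n^{-1/2}$ for both kinds of percentiles. The uniform bounds above thus hold with the realized loss in place of the risk. This proves the last statement of Theorem~\ref{t4}. \qed

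\section{Proofs of Theorems 3 and 4: Lower Bounds}

Write $Z_k=c_kY_k\sim N(\nu_k,a_k)$ and $\bz_k=c_k\bx_k$, so that $m_k=\nu_k-\bz_k^T\bbeta$. A unit with $\nu_k=0$ and $\bz_k=0$ is called an \emph{anchor}. We bound each supremum below by an average over a prior on the means and covariates.

\subsection{The Parametric Rates}
Give all units the same standard error, so that $a_k=a$ and $r_k=r$. Then $\Psi=K^{-2}\sum_{k\ne j}\psi(m_k-m_j)$ with $\psi=\Lambda(\cdot\,;2a,r)$. This function is even and positive, and it decreases to zero on $[0,\infty)$. Also $\psi(0)-\psi(\epsilon)\gtrsim\epsilon^2$ for $\epsilon^2\le a$.

Consider a group of $N$ pairs of units with center $x$, and put $\epsilon^2=a/(4\sqrt N)$. Call the group \emph{tight} if all its means $\nu_k$ equal $x$. Call it \emph{loose} if each pair has means $x+\epsilon$ and $x-\epsilon$, in an independent random order. The $\chi^2$ divergence of the loose data law from the tight one is $\cosh(2\epsilon^2/a)^N-1\le e^{1/8}-1$. Their total variation distance is thus at most $1/4$.

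For Theorem~\ref{t3}, set all covariates to zero. Take one group with center $0$ and $N=\lfloor K/4\rfloor$, and let the other units be anchors. The value of $\Psi$ does not depend on the random orders, and it is larger in the tight case by an amount $\gtrsim\epsilon^2\asymp K^{-1/2}$. Le Cam's two-point argument and \eqref{Psi} give a lower bound of order $K^{-1/2}$.

For Theorem~\ref{t4}, take $N=\lfloor n/8\rfloor$ and form $p$ blocks of two groups each. The remaining $K_0\ge K/2$ units are anchors. In block $l$, every $\bz_k$ is the $l$th coordinate vector, and the two groups have centers $\pm lR$. Draw independent uniform signs $s_l$. The group with center $s_llR$ is tight and the other is loose. We let $R\to\infty$ with $K$ fixed, and the $o(1)$ terms in this subsection are uniform in $\bbeta$. Compare the contributions to $K^2\Psi$ at an arbitrary $\bbeta$ and at $\bbeta^*=(s_llR)_{l\le p}$.

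Pairs within a block, and pairs of anchors, contribute the same at both points. For blocks $l\ne l'$, the four differences of centers, $(\pm l\pm l')R$, are at least $2R$ apart. Hence at most one of the four pairs of groups can be brought close together, and the two blocks jointly contribute at most $8N^2\psi(0)+o(1)$. At $\bbeta^*$ they contribute at least $8N^2\psi(0)$.

In the same way, pairs between block $l$ and the anchors contribute at most $4NK_0\psi(0)+o(1)$, and at least $4NK_0\psi(0)$ at $\bbeta^*$. If $s_l\beta_l\le0$, the mean scores of the tight group are at distance at least $R$ from zero, and at least $N$ mean scores of the loose group are at distance at least $\epsilon$. The upper bound then falls by $2NK_0\{\psi(0)-\psi(\epsilon)\}$. Altogether,
\[
\Psi(\bbeta^*)-\Psi(\bbeta)\ge\frac{\epsilon^2}{Cp}\,\#\{l:s_l\beta_l\le0\}-o(1).
\]
Changing $s_l$ changes the law of the data by at most $1/2$ in total variation. So $\Pr(s_l\hat\beta_l\le0)\ge1/4$ for every estimator. By \eqref{Psi}, the average regret is $\gtrsim\epsilon^2\asymp n^{-1/2}$ for large $n$.

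For smooth percentiles, \eqref{Qs} gives $\Qs=\text{const}-K^{-1}\sum_k\psi_0(m_k)$. The function $\psi_0$ has all the listed properties of $\psi$, because convolution with a centered normal density preserves symmetric unimodality. The comparison used for a block and the anchors therefore gives the same lower bound.

\subsection{The Case $\gamma<1$}

\noindent\textbf{Construction.}
Let $L$ be large with $\cos 2L=0$, and put $\Omega=\sqrt L$. Every interval of length two contains a zero of $\cos 2L$. In this subsection $o(1)$ refers to $L\to\infty$ and is uniform in $p$.

Choose two standard errors, of types 1 and 2, for which $\gamma'=(a_1+a_2-r_1^2)/a_1$ lies in $[\gamma,\gamma+1/L]$; subscripts on $a$ and $r$ now denote types. Multiplying all slopes by a constant does not change the ranks, so we may assume $a_1=1$. For large $L$,
\begin{equation}\label{types}
a_2+(1-\gamma)/2\le r_1^2<1/2,\qquad r_2^2<a_2/2<r_1^2/2 .
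\end{equation}
Let $K_1=\lfloor\alpha_0K\rfloor$ units have type 1, where $\alpha_0\le1/2$ is a small absolute constant. The other units are anchors of type 2. For type 1, draw the pairs $(\bz_k,\nu_k)$ independently, either from $\Pi=N(0,\mathbf I_p)\otimes N(2\Omega,\Omega^2)$ or from the law $\Pi_{\bb}$ given by
\[
\frac{d\Pi_{\bb}}{d\Pi}(\bz,\nu)=1+\cos\{\Omega(\nu-\bz^T\bb)\},\qquad\bb\in\R^p .
\]
This is a probability law, since the mean of the cosine under $\Pi$ is a multiple of $\cos2L$.

The statistician sees $(\bz_k,Z_k)$. Under $\Pi$, the conditional law of $\nu_k$ given these is normal with variance $L/(1+L)$. The likelihood ratio of one observed pair therefore differs from one by at most $\exp[-L^2/\{2(1+L)\}]\le e^{-(L-1)/2}$. Bounding Kullback--Leibler divergence by $\chi^2$ for each unit, we obtain for the whole data set
\begin{equation}\label{KL}
\mathrm{KL}(\text{data under }\Pi_{\bb}\,\|\,\text{data under }\Pi)\le Ke^{1-L}.
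\end{equation}

Let $\bar\Psi$ and $\bar\Psi_{\bb}$ be the means of $\Psi$ under the two priors. Lemmas~\ref{reg}(a) and~\ref{max}, with $\zeta_k=(\bz_k,\nu_k)$, give
\begin{equation}\label{conc}
E\sup_{\bbeta}|\Psi-\bar\Psi_{\bb}|\lesssim n^{-1/2}\quad\text{under }\Pi_{\bb},
\end{equation}
and likewise for $\bar\Psi$ under $\Pi$. Put $w_0=K_1(K-K_1)/K^2$ and $w_1=K_1(K_1-1)/K^2$. For large $K$ we have $w_0\asymp1$ and $w_1\le2\alpha_0w_0$.

\begin{lemma}\label{sphere}
If $\alpha_0$ is small enough and $L$ is large, there is $u_*\in[1,2]$ such that every point of the sphere $\|\bbeta\|=u_*\Omega$ maximizes $\bar\Psi$.
\end{lemma}

\begin{proof}
Let $\|\bbeta\|=u\Omega$. Under $\Pi$, a mean score of type 1 is $N(2\Omega,L(1+u^2))$. By Lemma~\ref{orth}, apart from the constant contribution of pairs of anchors, $\bar\Psi(\bbeta)$ equals
\[
w_0\sum_{l=1}^2\Lambda\{2\Omega;\,1+a_2+L(1+u^2),\,r_l\}+w_1\Lambda\{0;\,2+2L(1+u^2),\,r_1\}.
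\]
This is positive and continuous in $u$ and tends to zero at infinity, so it has a maximum. By \eqref{Lam} it equals
\[
\frac{w_0(r_1+r_2)}{\sqrt{2\pi}\,\Omega}\big\{\phi_{1+u^2}(2)+O(L^{-1}+\alpha_0)\big\},
\]
uniformly in $u$ and with an absolute constant. The function $\phi_{1+u^2}(2)$ is strictly increasing for $0\le u\le\sqrt3$ and strictly decreasing afterwards. The claim follows.
\end{proof}

\begin{lemma}\label{bump}
Uniformly over $\Omega\le\|\bb\|\le2\Omega$,
\[
\bar\Psi_{\bb}(\bb)-\bar\Psi(\bb)\gtrsim\delta(e^L),\qquad
\sup_{\|\bbeta-\bb\|\ge1}|\bar\Psi_{\bb}(\bbeta)-\bar\Psi(\bbeta)|=o\{\delta(e^L)\}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ and $\chi_{\bb}$ be the characteristic functions of $\nu-\bz^T\bbeta$ under $\Pi$ and $\Pi_{\bb}$. By \eqref{four},
\begin{equation}\label{diff}
2\pi\{\bar\Psi_{\bb}(\bbeta)-\bar\Psi(\bbeta)\}=w_0\int H\,(\chi_{\bb}-\chi)\,d\omega+w_1\int H_1\,(|\chi_{\bb}|^2-|\chi|^2)\,d\omega,
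\end{equation}
where
\[
H(\omega)=\{\kappa(\omega,r_1)+\kappa(\omega,r_2)\}e^{-(1+a_2)\omega^2/2},\qquad H_1(\omega)=\kappa(\omega,r_1)e^{-\omega^2}\le e^{-3\omega^2/4}.
\]
By \eqref{kap} and \eqref{types}, uniformly in large $L$, we have $H(\omega)\asymp e^{-\gamma'\omega^2/2}/(1+\omega^2)$, and $H(\omega)\sim e^{-\gamma'\omega^2/2}/(\sqrt{2\pi}\,r_1\omega^2)$ as $|\omega|\to\infty$. Consequently $H(\Omega)/\Omega\asymp\delta(e^L)$, and for every real $t$,
\begin{equation}\label{dom}
\frac{H(\Omega+t/\Omega)}{H(\Omega)}\to e^{-\gamma t},\qquad\frac{H(\Omega+t/\Omega)}{H(\Omega)}\lesssim(1+t^2)e^{|t|}.
\end{equation}
The second bound uses $1+x^2\le2(1+y^2)\{1+(x-y)^2\}$.

Expanding the cosine in the definition of $\Pi_{\bb}$ gives $\chi_{\bb}(\omega)-\chi(\omega)=\frac12\{\Gamma(\omega)+\overline{\Gamma(-\omega)}\}$, where
\[
\Gamma(\omega)=\exp\big\{2i\Omega(\omega-\Omega)-\tfrac12\Omega^2(\omega-\Omega)^2-\tfrac12\|\omega\bbeta-\Omega\bb\|^2\big\}.
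\]
Substitute $\omega=\Omega+t/\Omega$. The second integral in \eqref{diff} is at most $2\int H_1|\Gamma|\lesssim e^{-3L/4}=o\{\delta(e^L)\}$ in absolute value. The first is
\[
\frac{H(\Omega)}\Omega\int\frac{H(\Omega+t/\Omega)}{H(\Omega)}\cos(2t)\exp\Big\{-\frac{t^2}2-\frac12\Big\|\Big(\Omega+\frac t\Omega\Big)(\bbeta-\bb)+\frac{t\bb}\Omega\Big\|^2\Big\}dt .
\]
If $\|\bbeta-\bb\|\ge1$, the norm is at least $|\Omega+t/\Omega|-2|t|$. The integral then tends to zero uniformly, by \eqref{dom} and dominated convergence. If $\bbeta=\bb$, put $s=1+\|\bb\|^2/\Omega^2\in[2,5]$. The integral is then within $o(1)$ of
\[
\int e^{-\gamma t-st^2/2}\cos(2t)\,dt=\sqrt{2\pi/s}\;e^{(\gamma^2-4)/(2s)}\cos(2\gamma/s).
\]
This is bounded below by a positive constant, since $0<2\gamma/s\le1$.
\end{proof}

\noindent\textbf{Proof of the lower bound in Theorem \ref{t3}.}
Use the construction with one-dimensional auxiliary variables $z_k$, with $b=\Omega$, and with $0\le L-\log(8eK)\le2$. Choose the $\mu_k$ so that the mean scores at the given coefficient vector are $\nu_k-z_kb$. The observed scores $Z_k-z_kb$ are functions of $(z_k,Z_k)$. By \eqref{KL} and Pinsker's inequality, their laws under $\Pi$ and $\Pi_b$ are within $1/4$ in total variation. By \eqref{Psi} and \eqref{conc} with $p=1$, the risk $\Qp$ has mean distance $O(K^{-1/2})$ from $\frac16-2\bar\Psi(b)$ under the first prior, and from $\frac16-2\bar\Psi_b(b)$ under the second. By Lemma~\ref{bump}, these two numbers differ by an amount $\gtrsim\delta(K)$, and $K^{-1/2}=o\{\delta(K)\}$. Le Cam's two-point argument completes the proof. \qed

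\medskip
\noindent\textbf{Proof of the lower bound in Theorem \ref{t4}(b).}
Let $p\ge2$ and $0\le L-\log(20en/\log\log n)\le2$. By a volume comparison, the ball of radius $\Omega$ in $\R^{p-1}$ contains at least $(\Omega/2)^{p-1}$ points at mutual distance at least two. Lift them to a hemisphere of the sphere in Lemma~\ref{sphere}. This gives a 2-separated set $\mathcal B$ with $\log|\mathcal B|\ge\frac15p\log\log n$ for large $n$.

Draw $\bb$ uniformly from $\mathcal B$ and use the prior $\Pi_{\bb}$. The event $\|\hbeta-\bb\|<1$ identifies $\bb$. Hence Fano's inequality and \eqref{KL} give, for every estimator and large $n$,
\[
\Pr(\|\hbeta-\bb\|\ge1)\ge1-\frac{\frac1{20}p\log\log n+\log2}{\frac15p\log\log n}\ge\frac12 .
\]
Lemma~\ref{sphere} gives $\bar\Psi(\bb)\ge\bar\Psi(\hbeta)$. On the event $\|\hbeta-\bb\|\ge1$, Lemma~\ref{bump} therefore gives $\bar\Psi_{\bb}(\bb)-\bar\Psi_{\bb}(\hbeta)\gtrsim\delta(e^L)$. The regret is always nonnegative, and it is at least $\Qp(\hbeta)-\Qp(\bb)$. By \eqref{Psi} and \eqref{conc}, its average is at least
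\[
C^{-1}\delta(e^L)-Cn^{-1/2}\asymp\Big(\frac{\log\log n}n\Big)^{\gamma/2}(\log n)^{-3/2}.
\]
This proves the theorem. For $p=1$, the same argument with $\mathcal B=\{\pm u_*\Omega\}$, $0\le L-\log(8eK)\le2$ and a two-point test gives the bound $\delta(K)$ quoted in Section~5. \qed

\end{document}
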